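\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ub}{\overline{u}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\smallskip}

\begin{document}

\title[Nonlocal problems without stable patterns]
{A characterisation of the domains without stable patterns
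for some nonlocal problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the bounded Lipschitz domains
$\Omega\subset\R^N$, $N\geq2$, in which the theorem of Casten, Holland and
Matano holds for the nonlocal equation
$$\int_\Omega J(x-y)\,(u(y)-u(x))\dd y+f(u(x))=0,\quad x\in\Omega,$$
with a radially non-increasing kernel $J$. They are exactly the balls and the
spherical shells. In these domains, every stable $C^1$ solution is constant. In
any other domain, convex or not, and for any unbalanced bistable $f$, we
construct a kernel for which all solutions ranging in $[0,1]$ are $C^1$ and one
of them is a nonconstant local minimiser of the energy. When $N\geq3$, we also
show that every kernel admits such a stable pattern in some smooth strictly
convex domain, after $f$ is multiplied by a suitable constant.
\end{abstract}

\maketitle
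\tableofcontents

\section{Introduction}

\subsection{A nonlocal problem in bounded habitats}
Let $\Omega\subset\R^N$, $N\geq2$, be a bounded connected open set with
Lipschitz boundary. We study the stable solutions of
\begin{equation}\label{eq}
Lu+f(u)=0\quad\text{in }\Ob,
\end{equation}
where $f$ is of class $C^1$ and
$$Lu(x):=\int_\Omega J(x-y)\,(u(y)-u(x))\dd y .$$
The hypotheses on $J$ and $f$ are listed in the next subsection.

The solutions of \eqref{eq} are the steady states of
\begin{equation}\label{evol}
\partial_tu=Lu+f(u).
\end{equation}
This equation describes a population which moves by jumps and never leaves the
habitat $\Omega$. It also appears in the theory of phase transitions
\cite{BC,BFRW}. A bounded solution $u$ of \eqref{eq} is called \emph{stable} if
\begin{equation}\label{Q}
Q_u(\varphi):=\frac12\int_\Omega\int_\Omega J(x-y)(\varphi(x)-\varphi(y))^2\dd x\dd y
-\int_\Omega f'(u)\,\varphi^2\geq0
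\end{equation}
for all $\varphi\in L^2(\Omega)$. By a \emph{pattern} we mean a nonconstant
stable solution which belongs to $C^1(\Ob)$.

For Brownian motion, the corresponding problem is
\begin{equation}\label{local}
\Delta u+f(u)=0\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega.
\end{equation}
Casten and Holland \cite{CH} and Matano \cite{Mat} proved that \eqref{local}
has no pattern when $\Omega$ is convex, whatever $f$ may be. The same is true
in spherical shells, whereas patterns do exist in dumbbells \cite{Mat,KS}. In
ecological terms, \emph{a homogeneous convex habitat cannot sustain a stable
heterogeneous population}.

This theorem has been examined in several nonlocal settings. Dipierro, Soave and
Valdinoci \cite{DSV} extended it to the square root of the Neumann Laplacian.
For harmonic functions with a reaction on the boundary, it holds in balls
\cite{Con}, but Cabr\'e, C\`onsul and Kurzke \cite{CCK} have recently shown that
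it fails in the square and in some strictly convex planar domains.

For equations such as \eqref{eq}, one has to be careful about regularity. When
the reaction dominates the dispersal, there are \emph{discontinuous} stable
states with essentially arbitrary interfaces \cite{BC}, which owe nothing to the
geometry. They are ruled out by the condition
\begin{equation}\label{R}
\max_{[0,1]}f'<\min_{\Ob}\cJ,\qquad\text{where }\ \cJ(x):=\int_\Omega J(x-y)\dd y,
\end{equation}
under which every solution ranging in $[0,1]$ is regular (see \cite{BCHV} and
Lemma~\ref{reg} below). For regular solutions, the closest result to ours is due
to Chmaj and Ren \cite{CR}. They proved that, on an interval and for a class of
kernels, the energy has no nonconstant $C^1$ local minimiser. In the opposite
direction, Brasseur and Coville \cite{BrC} constructed a continuous nonconstant
solution outside an obstacle enclosing a chamber with a narrow entrance. This
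leaves the following question:
\begin{center}
\emph{in which domains does the theorem of Casten, Holland and Matano}\\
\emph{hold for \eqref{eq}? In particular, does it hold in convex domains?}
\end{center}
To our knowledge, this has remained open in every dimension $N\geq2$, even for
the ball. We give a complete list of these domains. It turns out that convexity
plays no role, and that the relevant property is radial symmetry.

\subsection{Main results}
Throughout the paper, we assume that
\begin{equation}\label{J}
\left\{\begin{array}{l}
J\in C^1(\R^N)\cap L^1(\R^N)\text{ is non-negative and }J(0)>0,\\[2pt]
J\text{ is radially symmetric and radially non-increasing.}
\end{array}\right.
\end{equation}
We do not normalise the mass of $J$, which stands for the rate of dispersal.
Our patterns are obtained for ``unbalanced bistable'' nonlinearities, that is,
for $f\in C^1([0,1])$ such that, for some $\theta\in(0,1)$,
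\begin{equation}\label{F}
\left\{\begin{array}{l}
f(0)=f(\theta)=f(1)=0,\quad f<0\text{ in }(0,\theta),\quad f>0\text{ in }(\theta,1),\\[2pt]
f'(0)<0,\quad f'(1)<0,\quad\displaystyle\int_0^1f>0.
\end{array}\right.
\end{equation}
The case $\int_0^1f<0$ reduces to this one by changing $u$ into $1-u$. We set
$W(s):=-\int_0^sf$ and we define the energy
$$\cE_J(v):=\frac14\int_\Omega\int_\Omega J(x-y)(v(x)-v(y))^2\dd x\dd y+\int_\Omega W(v).$$
Our main result is the following.

\begin{theorem}\label{TH1}
Let $N\geq2$ and let $\Omega\subset\R^N$ be a bounded Lipschitz domain.
\begin{enumerate}
\item[(i)] If $\Omega$ is a ball or a spherical shell, then \eqref{eq} has no
pattern, for any $J$ satisfying \eqref{J} and any $f\in C^1(\R)$.
\item[(ii)] If $\Omega$ is neither a ball nor a spherical shell, then, for any
$f$ satisfying \eqref{F}, there is a kernel $J$ satisfying \eqref{J} and
\eqref{R} for which \eqref{eq} has a pattern $u$ with $0<u<1$. Moreover, $J$ is
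a sum of two Gaussians and $u$ is a local minimiser of $\cE_J$ in $L^2(\Omega)$.
\end{enumerate}
\end{theorem}

For instance, every ellipse which is not a disc carries a pattern, however small
its eccentricity, and one may take $f(s)=s(1-s)(s-\theta)$ with any
$\theta\in(0,1/2)$.

In Theorem~\ref{TH1}(ii), the kernel is adapted to the domain. One may wonder
whether convexity becomes sufficient again for some particular kernel, such as a
single Gaussian. In dimension three and higher, it never does.

\begin{theorem}\label{TH2}
Let $N\geq3$, and let $J$ and $f$ satisfy \eqref{J} and \eqref{F}. Then, there
are $\eps>0$ and a smooth bounded strictly convex domain $\Omega\subset\R^N$
such that the pair $(J,\eps f)$ satisfies \eqref{R} and the equation
$$Lu+\eps f(u)=0\quad\text{in }\Ob$$
has a pattern $u$ with $0<u<1$.
\end{theorem}

Let us explain where the proofs come from. We use the scheme devised by Brasseur
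and Coville \cite[Section~4.1]{BrC}. One first bounds the energy from below on a
small sphere of $L^2$, by treating separately the set where the perturbation is
large. One then checks that this barrier survives a small change of the problem.
Finally, one minimises inside the sphere, using \eqref{R} in place of the
missing compactness. In \cite{BrC}, the geometric input is a narrow channel,
across which few jumps take place.

A convex domain has no such channel. Our observation is that \emph{the points
where $\cJ$ is smallest can play the same role}, since they are the points which
exchange the fewest individuals with the rest of the habitat. A droplet of volume
$v$ placed there gains an energy of order $v^2$ from its self-interaction. If
the minimum set of $\cJ$ has zero surface measure, then the droplet loses much
more than $v^2$ as it grows away from this set, and this provides the barrier.
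(Thin level sets of the multiplicative part of a nonlocal operator are also known
to prevent the existence of principal eigenfunctions \cite{Cov}.) We then prove
that, unless $\Omega$ is radially symmetric, the minimum set does have zero
measure for a suitable Gaussian.

For Theorem~\ref{TH2}, we use a thin cone, in which the effective diffusivity is
proportional to the area of the cross-section. When this area grows
quadratically, the local approximation of the problem is scale invariant and has
a family of neutral fronts. The nonlocal correction lowers their energy, and this
creates the pattern.

\begin{rem}
Two cases are not covered by our constructions: balanced nonlinearities, for
which $\int_0^1f=0$, and Theorem~\ref{TH2} in dimension $N=2$. We do not know
what happens in either case.
\end{rem}

Section~\ref{S2} collects some general facts. In Section~\ref{S3}, we associate
a Gaussian kernel with any domain that is not radially symmetric. We use it in
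Section~\ref{S4} to prove Theorem~\ref{TH1}(ii). Sections~\ref{S5} and~\ref{S6}
contain the proofs of Theorem~\ref{TH1}(i) and Theorem~\ref{TH2}, respectively.

\subsection*{Notations}
We write $B_r(x)$ for the open ball of centre $x$ and radius $r$, and
$B_r:=B_r(0)$. A spherical shell is a translate of
$B_{r_2}\setminus\overline{B_{r_1}}$ with $0<r_1<r_2$. The Lebesgue measure of a
set $E$ is $|E|$, its characteristic function is $\mathbf 1_E$, and $\cH^{N-1}$
is the surface measure. The norm of $L^2(\Omega)$ is denoted by $\|\cdot\|$, and
$$J*v(x):=\int_\Omega J(x-y)\,v(y)\dd y,\qquad\text{so that}\qquad Lv=J*v-\cJ v.$$
A function $f$ satisfying \eqref{F} is always extended by $f'(0)s$ for $s<0$ and
by $f'(1)(s-1)$ for $s>1$. Thus $f\in C^1(\R)$ and $\max_\R f'=\max_{[0,1]}f'$.

\section{Preliminaries}\label{S2}

In this section, $J$ and $f$ satisfy \eqref{J} and \eqref{F}. The critical
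points of $\cE_J$ are the solutions of \eqref{eq}, and $Q_u$ is the second
variation of $\cE_J$ at $u$. We will often use that
\begin{equation}\label{Qabs}
Q_u(\varphi)=\int_\Omega(\cJ-f'(u))\,\varphi^2-\int_\Omega\varphi\,J*\varphi
\qquad\text{and}\qquad Q_u(|\varphi|)\leq Q_u(\varphi).
\end{equation}

We begin with the regularity of solutions. If \eqref{R} holds, then, for
$x\in\Ob$, the map $s\mapsto\cJ(x)s-f(s)$ is an increasing bijection of $\R$. We
call $T(x,\cdot)$ its inverse.

\begin{lemma}\label{reg}
Assume \eqref{R}. Let $u:\Omega\to[0,1]$ be measurable and solve \eqref{eq}
almost everywhere. Then, after modification on a null set, $u\in C^1(\Ob)$. If
$u$ is nonconstant, then $0<u<1$ in $\Ob$.
\end{lemma}

\begin{proof}
The equation reads $u(x)=T(x,J*u(x))$. The functions $\cJ$ and $J*u$ are $C^1$
in $\R^N$, and $T$ is $C^1$ by the implicit function theorem. Hence
$u\in C^1(\Ob)$. If $u(x)=0$, then $J*u(x)=0$, so that $u$ vanishes near $x$,
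because $J(0)>0$. The zero set of $u$ is thus open and closed in the connected
set $\Ob$. The same argument applies to $1-u$.
\end{proof}

The next lemma is the lower semicontinuity argument of \cite{BrC}.

\begin{lemma}\label{min}
Assume \eqref{R}. Then $\cE_J$ attains its minimum on every nonempty, bounded,
closed and convex subset of $L^2(\Omega)$.
\end{lemma}

\begin{proof}
We have
$$\cE_J(v)=\int_\Omega\Big(\frac12\cJ v^2+W(v)\Big)-\frac12\int_\Omega v\,J*v.$$
The first term is continuous on $L^2(\Omega)$ and, by \eqref{R}, convex. The
second one is sequentially weakly continuous, since $v\mapsto J*v$ is compact. So
$\cE_J$ is sequentially weakly lower semicontinuous, and the set in question is
weakly compact.
\end{proof}

We will also need a version of the method of sub- and super-solutions which
produces stable solutions. Its proof is given in the Appendix.

\begin{lemma}\label{super}
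Assume \eqref{R}. Let $w,\ub\in C(\Ob)$ be such that $0\leq w\leq\ub\leq1$ and
$$L\ub+f(\ub)\leq0\ \text{ in }\Ob,\qquad\min_{\Ob}\ub<\theta,\qquad\cE_J(w)<0.$$
Then \eqref{eq} has a pattern $u$ with $0<u<1$.
\end{lemma}

Lastly, we recall the existence of the classical bistable front \cite{FM}. There
are $c>0$ and $\phi\in C^3(\R)$ such that
\begin{equation}\label{front}
\phi''+c\phi'+f(\phi)=0,\quad\phi'<0\ \text{ in }\R,\qquad\phi(-\infty)=1,\quad\phi(+\infty)=0,
\end{equation}
and $\phi'$, $\phi''$, $\phi'''$ are bounded. The negative root of
$\lambda^2+c\lambda+f'(0)=0$ is smaller than $-c$, whence
\begin{equation}\label{decay}
\phi(\xi)+|\phi'(\xi)|=O(e^{-c\xi})\quad\text{as }\xi\to+\infty.
\end{equation}
By \eqref{front}, the derivative of $e^{c\xi}(\frac12\phi'^2-W(\phi))$ is
$-ce^{c\xi}(\frac12\phi'^2+W(\phi))$. Integrating, we recover the known identity
(see \cite{Mur})
\begin{equation}\label{zero}
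\int_\R e^{c\xi}\Big(\frac12\phi'^2+W(\phi)\Big)\dd\xi=0.
\end{equation}

\section{Construction of a kernel}\label{S3}

For $t>0$, we set
$$\cG_t(x):=\int_\Omega e^{-t|x-y|^2}\dd y\qquad\text{and}\qquad m_t:=\min_{\Ob}\cG_t.$$
The following proposition is the only place where the lack of symmetry of
$\Omega$ is used.

\begin{prop}\label{thin}
Suppose that $\Omega$ is neither a ball nor a spherical shell. Then, there is
$t>0$ with the following property. For every $K>0$, there is $v_K>0$ such that
\begin{equation}\label{growth}
\int_\Sigma(\cG_t-m_t)\geq K|\Sigma|^2
\quad\text{for all measurable }\Sigma\subset\Omega\text{ with }|\Sigma|\leq v_K.
\end{equation}
\end{prop}

\begin{proof}
Let $t_0:=(2\,\mathrm{diam}\,\Omega)^{-2}$. For $0<t<t_0$, we define
$$S_t:=\{x\in\R^N;\ \cG_t(x)=m_t\}\qquad\text{and}\qquad M_t:=S_t\cap\Ob.$$

\step{Step 1: Geometry of $S_t$}
The Hessian of $\log\cG_t$ at $x\in\R^N$ is $-2tI+4t^2C(x)$, where $C(x)$ is the
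covariance matrix of the probability measure on $\Omega$ with density
proportional to $e^{-t|x-y|^2}$. As $C(x)\leq(\mathrm{diam}\,\Omega)^2I$, this
Hessian is at most $-tI$. Hence $\cG_t$ has a single critical point, which is its
maximum, and $m_t<\max_{\R^N}\cG_t$.

It follows that $\{\cG_t\geq m_t\}$ is a convex body containing $\Ob$, that $S_t$
is its boundary, and that $\nabla\cG_t\neq0$ on $S_t$. In particular, $S_t$ is a
compact real-analytic hypersurface, which is connected because $N\geq2$. Since
$\Omega$ is open, we also have $M_t\subset\partial\Omega$.

\step{Step 2: One of the sets $M_t$ is negligible}
Suppose, by contradiction, that $\cH^{N-1}(M_t)>0$ for every $t\in(0,t_0)$. Take
a maximal set $\mathcal T\subset(0,t_0)$ such that the sets $M_s$,
$s\in\mathcal T$, have pairwise $\cH^{N-1}$-negligible intersections. Since
$\cH^{N-1}(\partial\Omega)<\infty$, the set $\mathcal T$ is at most countable. By
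maximality, every $M_t$ meets some $M_s$, $s\in\mathcal T$, in a set of positive
measure. So there is a fixed $s\in\mathcal T$ such that
$$\cH^{N-1}(M_t\cap M_s)>0\quad\text{for uncountably many }t.$$
For each of these $t$, the analytic function $\cG_t-m_t$ vanishes on a subset of
positive measure of the connected analytic manifold $S_s$. Hence it vanishes on
the whole of $S_s$. Given $x,x'\in S_s$, the entire function
$t\mapsto\cG_t(x)-\cG_t(x')$ then has uncountably many zeros, and must be zero.
Expanding it in powers of $t$, we find that all the polynomials
$$p_n(x):=\int_\Omega|x-y|^{2n}\dd y,\qquad n\geq0,$$
are constant on $S_s$.

Place the origin at the centroid of $\Omega$. Then $p_1(x)=|\Omega||x|^2+p_1(0)$,
so that $S_s$ is contained in a sphere centred at the origin. Being the boundary
of a convex body, it is equal to this sphere.

We conclude by an argument known from the theory of spherical means
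\cite{LP,AQ}. Let $R$ be a rotation, let
$h:=\mathbf 1_\Omega-\mathbf 1_{R\Omega}$, and let
$$q_n(x):=\int_{\R^N}|x-y|^{2n}h(y)\dd y=p_n(x)-p_n(R^{-1}x).$$
Then $q_0\equiv0$, every $q_n$ vanishes on the sphere $S_s$, and
$\Delta q_n=2n(2n+N-2)q_{n-1}$. If $q_{n-1}\equiv0$, then $q_n$ is a harmonic
polynomial vanishing on a sphere, so that $q_n\equiv0$. By induction, all the
$q_n$ vanish. Therefore
$$\int_{\R^N}e^{-|x-y|^2}h(y)\dd y=\sum_{n\geq0}\frac{(-1)^n}{n!}\,q_n(x)=0
\quad\text{for all }x\in\R^N,$$
and the Fourier transform gives $h=0$ a.e. A Lipschitz domain is the interior of
the support of its characteristic function, whence $R\Omega=\Omega$ for every
rotation $R$. Being connected and Lipschitz, $\Omega$ is then a ball or a
spherical shell. This is a contradiction.

\step{Step 3: Conclusion}
Fix $t\in(0,t_0)$ with $\cH^{N-1}(M_t)=0$, and let
$\Omega^\eta:=\{x\in\Omega;\ \cG_t(x)\leq m_t+\eta\}$. We claim that
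\begin{equation}\label{small}
|\Omega^\eta|=o(\eta)\quad\text{as }\eta\to0^+.
\end{equation}
Let $\nu$ be the outer unit normal to $S_t$. Since $\nabla\cG_t\neq0$ on $S_t$,
there is $C>0$ such that, for small $\eta$, every $x\in\Omega^\eta$ can be written
as $x=y-r\nu(y)$ with $y\in S_t$ and $0\leq r\leq C\eta$. Given $\zeta>0$, choose
a relatively open set $U\subset S_t$ with $M_t\subset U$ and
$\cH^{N-1}(U)<\zeta$. As $\eta\to0$, the points of $\Omega^\eta$ can only
accumulate on $M_t$. Hence $y\in U$ for all $x\in\Omega^\eta$ as soon as $\eta$
is small enough. The Jacobian of $(y,r)\mapsto y-r\nu(y)$ is at most $2$ for
small $r$, so that $|\Omega^\eta|\leq2C\zeta\eta$. This proves \eqref{small}.

Now let $K>0$, let $\Sigma\subset\Omega$ and take $\eta:=2K|\Sigma|$. If
$|\Sigma|$ is small enough, then \eqref{small} gives
$|\Omega^\eta|\leq\eta/(4K)=|\Sigma|/2$. Consequently,
$$\int_\Sigma(\cG_t-m_t)\geq\eta\,|\Sigma\setminus\Omega^\eta|\geq K|\Sigma|^2,$$
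as required.
\end{proof}

\section{Construction of a local minimiser}\label{S4}

In this section, we prove Theorem~\ref{TH1}(ii). We fix a domain $\Omega$ which
is neither a ball nor a shell, a nonlinearity $f$ satisfying \eqref{F}, and the
number $t$ given by Proposition~\ref{thin}. We first obtain an energy barrier for
a Gaussian of critical amplitude. We then modify this kernel twice, in order to
make small droplets favourable and to enforce \eqref{R}.

\subsection{An energy barrier}
By \eqref{F}, there is $\kappa>0$ such that
\begin{equation}\label{kappa}
W(s)\geq\kappa s^2\quad\text{for }s\in[0,\theta].
\end{equation}
Since $W(1)<0$, the number
\begin{equation}\label{mu}
\mu:=\max_{0<s\leq1}\frac{-2W(s)}{s^2}
\end{equation}
is positive, and it is attained at some $s_*\in(\theta,1]$. We set
$$A:=\frac{\mu}{m_t},\qquad J_0(z):=Ae^{-t|z|^2}\qquad\text{and}\qquad\cJ_0:=A\,\cG_t,$$
so that $\min_{\Ob}\cJ_0=\mu$.

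\begin{prop}\label{barrier}
There are $0<\delta<\theta|\Omega|^{1/2}$ and $\beta>0$ such that
$\cE_{J_0}(v)\geq\beta$ for every measurable $v:\Omega\to[0,1]$ with
$\|v\|=\delta$.
\end{prop}

\begin{proof}
Let $\Sigma:=\{v>\theta\}$ and $\Sigma^c:=\Omega\setminus\Sigma$. In the double
integral, we keep only the interactions between $\Sigma$ and $\Sigma^c$. Since
$0\leq J_0\leq A$ and $0\leq v\leq1$, we get
\begin{align*}
\frac14\int_\Omega\int_\Omega J_0(x-y)&(v(x)-v(y))^2\dd x\dd y\\
&\geq\frac12\int_\Sigma\int_{\Sigma^c}J_0(x-y)\big(v(x)^2-2v(x)v(y)\big)\dd y\dd x\\
&\geq\frac12\int_\Sigma\cJ_0v^2-\frac A2|\Sigma|^2-A|\Sigma|\int_{\Sigma^c}v\\
&\geq\frac12\int_\Sigma\cJ_0v^2-\frac\kappa2\int_{\Sigma^c}v^2-C_1|\Sigma|^2,
\end{align*}
where $C_1:=A/2+A^2|\Omega|/(2\kappa)$. The last line follows from the
inequalities of Cauchy-Schwarz and Young. On the other hand, \eqref{kappa} and
\eqref{mu} give
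$$\int_\Omega W(v)\geq\kappa\int_{\Sigma^c}v^2-\frac\mu2\int_\Sigma v^2.$$
We add these estimates. Since $\cJ_0-\mu=A(\cG_t-m_t)\geq0$, and $v>\theta$ in
$\Sigma$, we obtain
$$\cE_{J_0}(v)\geq\frac\kappa2\int_{\Sigma^c}v^2
+\frac{A\theta^2}2\int_\Sigma(\cG_t-m_t)-C_1|\Sigma|^2.$$
Take $K:=2(C_1+1)/(A\theta^2)$ in Proposition~\ref{thin}, and choose $\delta>0$
with $\delta^2<\theta^2\min\{v_K,|\Omega|\}$. If $\|v\|=\delta$, then
$|\Sigma|\leq\delta^2/\theta^2\leq v_K$ by Chebyshev's inequality. Hence, by
\eqref{growth},
$$\cE_{J_0}(v)\geq\frac\kappa2\int_{\Sigma^c}v^2+|\Sigma|^2.$$
Finally, $\delta^2\leq\int_{\Sigma^c}v^2+|\Sigma|$, so that one of these two
terms is at least $\delta^2/2$. The result follows with
$\beta:=\min\{\kappa\delta^2,\delta^4\}/4$.
\end{proof}

\subsection{A perturbation procedure}

\begin{prop}\label{perturb}
There are a kernel $J$, which is a sum of two Gaussians and satisfies \eqref{J}
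and \eqref{R}, and a function $w:\Omega\to[0,1]$ such that
\begin{enumerate}
\item[(a)] $\cE_J(v)\geq\beta/2$ for every measurable $v:\Omega\to[0,1]$ with
$\|v\|=\delta$;
\item[(b)] $\|w\|<\delta$ and $\cE_J(w)<0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\zeta\in(0,1)$ with $\zeta A|\Omega|^2\leq2\beta$, and let
$J_1:=(1-\zeta)J_0$ and $\cJ_1:=(1-\zeta)\cJ_0$. For $0\leq v\leq1$, we have
$\cE_{J_1}(v)\geq\cE_{J_0}(v)-\zeta A|\Omega|^2/4$. By Proposition~\ref{barrier},
(a) therefore holds for $J_1$, and thus for every kernel $J\geq J_1$.

Since $\min_{\Ob}\cJ_1<\mu$, there is a ball $B\subset\Omega$ such that
$|B|<\delta^2$ and $\cJ_1<\mu$ in $B$. Let $w:=s_*\mathbf 1_B$. Then
$\|w\|<\delta$ and, by the definition of $s_*$,
$$\cE_{J_1}(w)=\frac{s_*^2}2\int_B\int_{\Omega\setminus B}J_1(x-y)\dd y\dd x+W(s_*)|B|
\leq\frac{s_*^2}2\int_B(\cJ_1-\mu)<0.$$

It remains to enforce \eqref{R}. As $\Omega$ is Lipschitz, there is $c_\Omega>0$
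such that $|\Omega\cap B_r(x)|\geq c_\Omega r^N$ for all $x\in\Ob$ and
$0<r\leq1$. Fix $\Lambda>0$ with $\Lambda c_\Omega/e>\max_{[0,1]}f'$, and set
$$J(z):=J_1(z)+\Lambda r^{-N}e^{-|z|^2/r^2}.$$
Then $\cJ\geq\Lambda c_\Omega/e$ in $\Ob$. So \eqref{J}, \eqref{R} and (a) hold
for every $r\in(0,1]$. Moreover,
$$\cE_J(w)-\cE_{J_1}(w)\leq\frac\Lambda2\int_{\R^N}e^{-|z|^2}\,|B\setminus(B+rz)|\dd z,$$
and the right-hand side tends to $0$ as $r\to0$, by dominated convergence. Hence
(b) holds when $r$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}(ii)]
Let $J$ and $w$ be given by Proposition~\ref{perturb}. By Lemma~\ref{min},
$\cE_J$ has a minimiser $u$ in
$$\cK:=\{v\in L^2(\Omega);\ 0\leq v\leq1,\ \|v\|\leq\delta\}.$$
We have $\cE_J(u)\leq\cE_J(w)<0$, so that $\|u\|<\delta$ by (a).

Let $v\in L^2(\Omega)$ satisfy $\|v-u\|<\delta-\|u\|$, and let
$\widehat v:=\min\{\max\{v,0\},1\}$. Then $\|\widehat v-u\|\leq\|v-u\|$, whence
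$\widehat v\in\cK$. Truncation does not increase the double integral. It does
not increase $W$ either, since $f>0$ in $(-\infty,0)$ and $f<0$ in $(1,\infty)$.
Therefore
$$\cE_J(v)\geq\cE_J(\widehat v)\geq\cE_J(u).$$
Thus $u$ is a local minimiser in $L^2(\Omega)$. In particular, it solves
\eqref{eq} almost everywhere and it satisfies \eqref{Q}.

If $u$ were constant, its value would be less than $\theta$, because
$\delta<\theta|\Omega|^{1/2}$. Then \eqref{kappa} would give $\cE_J(u)\geq0$,
which is false. By Lemma~\ref{reg}, we conclude that $u\in C^1(\Ob)$ and
$0<u<1$.
\end{proof}

\begin{rem}
The flow of \eqref{evol} preserves the constraint $0\leq v\leq1$ and decreases
$\cE_J$. By (a), it leaves the set
$\{v\in\cK;\ \|v\|<\delta,\ \cE_J(v)<0\}$ invariant. This set is nonempty and
relatively open among the functions ranging in $[0,1]$. The solutions starting
from it stay at a positive distance from the constants for all times.
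\end{rem}

\section{Rigidity in balls and shells}\label{S5}

We now prove Theorem~\ref{TH1}(i). Let $\Omega=B_{r_2}\setminus\overline{B_{r_1}}$,
or else let $\Omega=B_{r_2}$ and $r_1:=0$. Let $J$ satisfy \eqref{J}, let
$f\in C^1(\R)$, and let $u\in C^1(\Ob)$ be a stable solution of \eqref{eq}. Note
that \eqref{Qabs} is valid for any such $f$. As in \cite{CH,Mat}, we test the
stability inequality with derivatives of $u$. The new point is the treatment of
the boundary terms, which are nonlocal here.

\begin{proof}[Proof of Theorem~\ref{TH1}(i)]
We proceed in three steps.

\step{Step 1: Radial symmetry}
Let $P$ be a skew-symmetric matrix. The functions $u_s(x):=u(e^{sP}x)$ solve
\eqref{eq} and all have the same integral. Differentiating at $s=0$, we find that
$\varphi(x):=Px\cdot\nabla u(x)$ satisfies
$$L\varphi+f'(u)\varphi=0\qquad\text{and}\qquad\int_\Omega\varphi=0.$$
Hence $Q_u(\varphi)=0$. By \eqref{Q} and \eqref{Qabs}, $|\varphi|$ minimises
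$Q_u$, so that $L|\varphi|+f'(u)|\varphi|=0$ in $\Ob$. At a zero of $\varphi$,
this gives $J*|\varphi|=0$. The zero set of $\varphi$ is therefore open and
closed in $\Ob$. It is nonempty since $\int_\Omega\varphi=0$, whence
$\varphi\equiv0$. As $P$ is arbitrary and $N\geq2$, we get $u(x)=U(|x|)$ for some
$U\in C^1([r_1,r_2])$.

\step{Step 2: A monotonicity property}
For $\rho,r>0$, we define the symmetric function
$$g(\rho,r):=\int_{\partial B_\rho}\int_{\partial B_r}J(x-y)\,\frac{x\cdot y}{\rho r}
\dd\cH^{N-1}(y)\dd\cH^{N-1}(x),$$
and we let $g(0,r)=g(r,0):=0$. By the divergence theorem,
$$g(\rho,r)=\int_{B_\rho}\int_{\partial B_r}\nabla J(x-y)\cdot\frac yr\dd\cH^{N-1}(y)\dd x.$$
By \eqref{J}, $\nabla J(x-y)$ is a non-negative multiple of $y-x$. Moreover,
$(y-x)\cdot y\geq0$ when $|x|\leq|y|$. Consequently,
\begin{equation}\label{gmono}
\rho\mapsto g(\rho,r)\ \text{ is non-negative and non-decreasing on }[0,r].
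\end{equation}

\step{Step 3: Conclusion}
Differentiating \eqref{eq} and integrating by parts in $y$, we obtain
$$(\cJ-f'(u))\nabla u(x)=\int_\Omega J(x-y)\nabla u(y)\dd y
-\int_{\partial\Omega}J(x-y)(u(y)-u(x))\,\nu(y)\dd\cH^{N-1}(y),$$
where $\nu$ is the outer unit normal to $\Omega$. We take the scalar product with
$\nabla u(x)=U'(|x|)\,x/|x|$ and we integrate over $\Omega$. This gives
\begin{equation}\label{ident}
\int_\Omega(\cJ-f'(u))|\nabla u|^2
=\int_{r_1}^{r_2}\int_{r_1}^{r_2}g(\rho,r)U'(\rho)U'(r)\dd\rho\dd r-I_1-I_2,
\end{equation}
where
\begin{align*}
I_1&:=\int_{r_1}^{r_2}g(r_1,r)\,(U(r)-U(r_1))\,U'(r)\dd r,\\
I_2&:=\int_{r_1}^{r_2}g(r,r_2)\,(U(r_2)-U(r))\,U'(r)\dd r.
\end{align*}
The term $I_2$ has the right sign. Indeed, an integration by parts and
\eqref{gmono} yield
$$2I_2=g(r_1,r_2)(U(r_2)-U(r_1))^2+\int_{r_1}^{r_2}\partial_rg(r,r_2)\,(U(r_2)-U(r))^2\dd r\geq0.$$
As for $I_1$, we write $U(r)-U(r_1)=\int_{r_1}^rU'$ and we absorb it in the
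double integral. Then \eqref{ident} implies
$$\int_\Omega(\cJ-f'(u))|\nabla u|^2\leq
\int_{r_1}^{r_2}\int_{r_1}^{r}\big(2g(\rho,r)-g(r_1,r)\big)\,U'(\rho)U'(r)\dd\rho\dd r.$$
By \eqref{gmono}, we have $0\leq2g(\rho,r)-g(r_1,r)\leq2g(\rho,r)$ for
$r_1\leq\rho\leq r$. Hence the right-hand side is at most
$$\int_{r_1}^{r_2}\int_{r_1}^{r_2}g(\rho,r)|U'(\rho)||U'(r)|\dd\rho\dd r
=\int_\Omega\int_\Omega J(x-y)\frac{x\cdot y}{|x||y|}|\nabla u(x)||\nabla u(y)|\dd x\dd y.$$
In view of \eqref{Qabs}, we arrive at
$$Q_u(|\nabla u|)\leq-\int_\Omega\int_\Omega J(x-y)\Big(1-\frac{x\cdot y}{|x||y|}\Big)
|\nabla u(x)||\nabla u(y)|\dd x\dd y.$$
Since $J$ is positive near the origin and $N\geq2$, the right-hand side is
negative unless $\nabla u\equiv0$. By \eqref{Q}, $u$ is constant.
\end{proof}

\section{Construction of a convex domain}\label{S6}

In this last section, we prove Theorem~\ref{TH2}. So $N\geq3$, and $J$ and $f$
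are given. We first work on an interval, with the weight $x^2$, and we then
thicken this interval into a truncated cone.

\subsection{An auxiliary problem on an interval}
For $z\in\R$, let $j(z):=J(ze_1)$. Since $J$ is bounded and integrable and
$N\geq3$, the number $\sigma:=\int_\R j(z)z^2\dd z$ is finite. We set
$k:=2j/\sigma$. Then $k$ is even, integrable and positive near $0$, and
\begin{equation}\label{k}
\int_0^\infty k(z)\,z^2\dd z=1.
\end{equation}
Given $d>0$ and $0<x_0<\ell$, we define
\begin{align*}
\cL v(x)&:=d\int_{x_0}^\ell k(x-y)\,y^2\,(v(y)-v(x))\dd y,\\
\cF(v)&:=\frac d4\int_{x_0}^\ell\int_{x_0}^\ell k(x-y)\,x^2y^2(v(x)-v(y))^2\dd x\dd y
+\int_{x_0}^\ell x^2W(v)\dd x.
\end{align*}
We write $\cF_d^\infty$ for the same functional with $(0,\infty)$ in place of
$(x_0,\ell)$. The next lemma shows that $\cF^\infty_d$ lies strictly below its
local counterpart.

\begin{lemma}\label{gain}
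Let $c_1:=\frac1{12}\int_0^1k(z)z^4\dd z>0$. For every $v\in C^1(0,\infty)$ with
$\int_0^\infty s^4v'(s)^2\dd s<\infty$, we have
$$\frac14\int_0^\infty\!\!\int_0^\infty k(x-y)\,x^2y^2(v(x)-v(y))^2\dd x\dd y
\leq\frac12\int_0^\infty s^4v'^2\dd s-c_1\int_1^\infty s^2v'^2\dd s.$$
\end{lemma}

\begin{proof}
For $y,z>0$, the Cauchy-Schwarz inequality gives
$$(v(y+z)-v(y))^2\leq\frac z{y(y+z)}\int_y^{y+z}s^2v'(s)^2\dd s.$$
By Fubini's theorem, the left-hand side of the inequality to be proved is thus
at most
$$\frac12\int_0^\infty k(z)\,z\int_0^\infty s^2v'(s)^2
\bigg(\int_{\max\{0,s-z\}}^sy(y+z)\dd y\bigg)\dd s\dd z.$$
The innermost integral equals $z(s^2-z^2/6)$ if $s\geq z$, and it equals
$s^3/3+zs^2/2\leq zs^2$ if $s<z$. We use \eqref{k}, and we keep the negative term
only for $z\leq1\leq s$. This gives the result.
\end{proof}

\begin{prop}\label{oneD}
There are $d>0$, $0<x_0<\ell$, $b_0>0$ and $w,\ub\in C([x_0,\ell])$, with
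$0\leq w\leq\ub\leq1$, such that
\begin{enumerate}
\item[(a)] $d\int_{x_0}^\ell k(x-y)\,y^2\dd y>\max_{[0,1]}f'$ for all
$x\in[x_0,\ell]$;
\item[(b)] $\cF(w)<0$;
\item[(c)] $\ub(\ell)<\theta$, and $\cL\ub+f(\ub)\leq-b_0$ at every point where
$\ub<1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\phi,c)$ be as in \eqref{front} and let $d_*:=c^2/9$. We will choose
$x_0$, $X$, $d$, $\eta$, $Y$ and $\ell$, in this order. First, we fix $x_0>0$
such that
$$d_*x_0^2\int_0^1k>\max_{[0,1]}f'.$$
Then (a) holds whenever $d\geq d_*$ and $\ell\geq x_0+2$.

\step{Step 1: A function of negative energy}
For $X>0$, let $w_X(x):=\phi\big(\frac3c\log\frac xX\big)$. The change of
variable $\xi=\frac3c\log\frac xX$ and \eqref{zero} give
$$\int_0^\infty\Big(\frac{d_*}2x^4w_X'^2+x^2W(w_X)\Big)\dd x
=\frac{cX^3}3\int_\R e^{c\xi}\Big(\frac12\phi'^2+W(\phi)\Big)\dd\xi=0,$$
both terms being integrable by \eqref{decay}. Lemma~\ref{gain} then yields
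$$\cF^\infty_{d_*}(w_X)\leq-d_*c_1X\int_{1/X}^\infty s^2w_1'(s)^2\dd s
\longrightarrow-\infty\quad\text{as }X\to\infty.$$
We fix $X$ such that $w:=w_X$ satisfies
$\cF^\infty_{d_*}(w)<-1-x_0^3\max_{[0,1]}|W|$. By continuity, this inequality
remains true for some
$$d\in(d_*,c^2/4),$$
which we also fix. Since
$$\cF(w)\leq\cF^\infty_d(w)+\frac{x_0^3}3\max_{[0,1]}|W|+\int_\ell^\infty x^2|W(w)|\dd x,$$
property (b) holds for all large $\ell$.

\step{Step 2: A super-solution of the local equation}
We lift the front by a small constant, as in \cite{FM}. For $\eta,Y>0$, let
$$\psi(x):=\eta+\phi(\xi),\qquad\text{where }\ \xi=\frac1{\sqrt d}\log\frac xY.$$
With $\vartheta:=3\sqrt d-c>0$, equation \eqref{front} gives
$$d\,(x^2\psi''+4x\psi')=\phi''+3\sqrt d\,\phi'=-f(\phi)+\vartheta\phi'.$$
Choose $a\in(0,\theta/4)$ and $b>0$ such that $f'\leq-b$ in
$[0,2a]\cup[1-a,1]$, and let $\eta\leq a$. Consider a point where $\psi\leq1$. If
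$\phi\leq a$ or $\phi\geq1-a$, then $f(\phi+\eta)-f(\phi)\leq-b\eta$. On the
compact set where $a\leq\phi\leq1-a$, the term $\vartheta\phi'$ is bounded above
by a negative constant, while $f(\phi+\eta)-f(\phi)=O(\eta)$. We may therefore fix
$\eta\in(0,a]$, independently of $Y$, such that
\begin{equation}\label{locsuper}
d\,(x^2\psi''+4x\psi')+f(\psi)\leq-b\eta\quad\text{wherever }\psi\leq1.
\end{equation}
We set $\ub:=\min\{\psi,1\}$. There is $c_\eta>0$, independent of $Y$, such that
\begin{equation}\label{far}
\ub(x)<1\quad\Longrightarrow\quad x\geq c_\eta Y.
\end{equation}
For large $Y$, we have $w\leq\eta$ in $[c_\eta Y,\infty)$, and thus $w\leq\ub$
everywhere.

\step{Step 3: Back to the nonlocal equation}
Take $Y\geq2x_0/c_\eta$, and let $x\in[x_0,\ell]$ be such that $\ub(x)<1$. Then
$x/2\geq x_0$ by \eqref{far}. Since $\ub\leq\psi$, with equality at $x$, we have
$\cL\ub(x)\leq\cL\psi(x)$. Let
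$$H(z):=(x+z)^2(\psi(x+z)-\psi(x)).$$
We decompose $d^{-1}\cL\psi(x)=I_1+I_2-I_3$, where
$$I_1:=\int_{|z|\leq x/2}kH,\qquad
I_2:=\int_{\substack{|z|>x/2\\x_0<x+z<\ell}}kH,\qquad
I_3:=\int_{\substack{|z|\leq x/2\\x+z>\ell}}kH.$$
Below, $C$ denotes constants independent of $x$, $Y$ and $\ell$.

We have $|\psi^{(n)}(y)|\leq Cy^{-n}$ for $n=1,2,3$. Hence $H(0)=0$, the number
$H''(0)=x^2\psi''(x)+4x\psi'(x)$ is bounded, and $|H'''(z)|\leq C/x$ for
$|z|\leq x/2$. For $|z|>x/2$ and $x+z>0$, we have $|H(z)|\leq9z^2$. Since $k$ is
even, Taylor's formula and \eqref{k} give
$$\big|I_1+I_2-(x^2\psi''(x)+4x\psi'(x))\big|
\leq C\int_\R k(z)\,z^2\min\Big\{1,\frac{|z|}x\Big\}\dd z.$$
By \eqref{far} and dominated convergence, we can fix $Y$ so large that the
right-hand side is at most $b\eta/(4d)$.

Finally, $I_3=0$ unless $x>2\ell/3$. In that case, \eqref{decay} gives, for large
$\ell$,
$$|I_3|\leq C\ell^2\,\phi\Big(\frac1{\sqrt d}\log\frac{2\ell}{3Y}\Big)
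\leq C\ell^2\Big(\frac\ell Y\Big)^{-c/\sqrt d}.$$
This tends to $0$ as $\ell\to\infty$, because $d<c^2/4$. We choose $\ell$ so
large that (a) and (b) hold, that $|I_3|\leq b\eta/(4d)$, and that
$\ub(\ell)<2a<\theta$. Together with \eqref{locsuper}, these estimates give (c)
with $b_0:=b\eta/2$.
\end{proof}

\subsection{A thickening procedure}

\begin{proof}[Proof of Theorem~\ref{TH2}]
We keep the objects given by Proposition~\ref{oneD}. For $\tau>0$, consider the
convex domain
$$\Omega_\tau:=\big\{(x_1,x',x'')\in(x_0,\ell)\times\R^2\times\R^{N-3};\
|x'|<\tau x_1,\ |x''|<\tau\big\},$$
where the variable $x''$ is absent if $N=3$. Its cross-section at $x_1$ has
measure $\omega\tau^{N-1}x_1^2$, for some $\omega=\omega(N)>0$. We set
$$\eps:=\frac{\omega\sigma\tau^{N-1}}{2d},$$
and we regard $w$ and $\ub$ as functions on $\overline{\Omega_\tau}$ which depend
only on $x_1$. Since $J$ is continuous, $J(x-y)-j(x_1-y_1)\to0$ as $\tau\to0$,
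uniformly in $x,y\in\overline{\Omega_\tau}$. Hence, if $\cJ$, $L$ and $\cE$ are
computed in $\Omega_\tau$, then
\begin{gather*}
\eps^{-1}\cJ(x)-d\int_{x_0}^\ell k(x_1-y)\,y^2\dd y\to0,\qquad
\eps^{-1}L\ub(x)-\cL\ub(x_1)\to0,\\
(\omega\tau^{N-1})^{-1}\cE_{J/\eps}(w)\to\cF(w),
\end{gather*}
the first two limits being uniform in $x\in\overline{\Omega_\tau}$. By
Proposition~\ref{oneD}, we may fix $\tau$ so small that
\begin{gather*}
\eps^{-1}\min\cJ>\max_{[0,1]}f',\qquad\cE_{J/\eps}(w)<0,\\
\eps^{-1}L\ub+f(\ub)\leq-b_0/2\quad\text{wherever }\ub<1.
\end{gather*}

Now let $\Omega\subset\Omega_\tau$ be a smooth strictly convex domain with
$|\Omega_\tau\setminus\Omega|$ small. As $J$ is bounded, replacing $\Omega_\tau$
by $\Omega$ changes the three quantities above by
$O(|\Omega_\tau\setminus\Omega|)$. So the three inequalities remain true in
$\Omega$, with $b_0/4$ in place of $b_0/2$, and we also have
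$\min_{\Ob}\ub<\theta$. At the points where $\ub=1$, it is clear that
$L\ub\leq0=f(\ub)$.

All the hypotheses of Lemma~\ref{super} are thus met by the kernel $J/\eps$ and
the nonlinearity $f$. We obtain a pattern $0<u<1$ for $\eps^{-1}Lu+f(u)=0$.
Multiplying the equation, \eqref{Q} and \eqref{R} by $\eps$ gives the theorem.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{super}]
By Lemma~\ref{min}, $\cE_J$ has a minimiser $u$ in
$\cK:=\{v\in L^2(\Omega);\ 0\leq v\leq\ub\}$, and $\cE_J(u)\leq\cE_J(w)<0$.

Let us show that $u$ solves \eqref{eq}. Set $v(x):=T(x,J*u(x))$. We have
$$0\leq J*u\leq J*\ub\leq\cJ\ub-f(\ub).$$
Since $T(x,\cdot)$ is increasing and $T(x,0)=0$, this implies $v\in\cK$. The
derivative of $\cE_J$ at $u$ in the direction $v-u$ is therefore non-negative.
As $J*u=\cJ v-f(v)$, this means that
$$0\leq\int_\Omega\big[(\cJ u-f(u))-(\cJ v-f(v))\big](v-u)
\leq-\Big(\min_{\Ob}\cJ-\max_{[0,1]}f'\Big)\|u-v\|^2.$$
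By \eqref{R}, we get $u=v$ a.e., which is \eqref{eq}. By Lemma~\ref{reg},
$u\in C^1(\Ob)$.

Since $W\geq0$ in $[0,\theta]$ and $\cE_J(u)<0$, we have $u>\theta$ somewhere. On
the other hand, $u\leq\ub<\theta$ somewhere else. So $u$ is nonconstant, and
$0<u<1$ in $\Ob$ by Lemma~\ref{reg}.

Lastly, let $\varphi\in L^\infty(\Omega)$. Since $\min_{\Ob}u>0$, we have
$u-s|\varphi|\in\cK$ for small $s\geq0$. As $u$ is a critical point,
$$0\leq\cE_J(u-s|\varphi|)-\cE_J(u)=\frac{s^2}2\,Q_u(|\varphi|)+o(s^2).$$
By \eqref{Qabs}, it follows that $Q_u(\varphi)\geq Q_u(|\varphi|)\geq0$. By
density, this extends to all $\varphi\in L^2(\Omega)$.
\end{proof}

\end{document}
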